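# Nominal PROPs over Arbitrary Data Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balco and Kurz showed that PROPs are equivalent to nominal PROPs. In their theorem, names have no structure beyond equality, and renamings of wires are part of the definition. We remove both restrictions, assuming only α-equivalence and that any two wires are isomorphic. We characterise the group actions on names for which the equivalence holds, and classify nominal PROPs when it fails. Over a cyclic order, for example, they are PROPs with a twist. The classification extends to categories without α-equivalence. Without isomorphisms between wires, there need be no faithful interpretation in any symmetric monoidal category.

## 1. Introduction

This paper determines when string diagrams with named wires are the same as ordinary string diagrams.

Balco and Kurz [2] model named wires by nominal PROPs. These are categories whose objects are finite sets of names and whose tensor is commutative but partial. Their main theorem says that nominal PROPs are equivalent to ordinary PROPs. It has two restrictions. First, the symmetry group consists of all finite permutations of names. Second, a nominal PROP comes with coherent renamings $\delta_{ab}:\{a\}\to\{b\}$, and permutations are required to act by conjugation with them.

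Two properties follow from their definition. One is *α-equivalence*: an arrow $A\to B$ depends on no name outside $A\cup B$. The other, which we call *mobility*, is that any two singletons are isomorphic. We take these properties as the definition, and let an arbitrary group $G$ act on the names.

Two examples show what can happen. For pure names, choose isomorphisms $d_{ac}:\{a\}\to\{c\}$ equivariantly and put
$$\delta_{ab}=d_{ac}\,;\,d_{bc}^{-1}\qquad(c\text{ fresh}).$$
By α-equivalence this does not depend on $c$, and then $\delta_{ab};\delta_{bb'}=\delta_{ab'}$. So renamings exist without being postulated.

Now let the names be the rational points of a circle, with their cyclic order, and let a wire from $a$ to $b$ be a homotopy class of paths. Both properties hold again. But there is no invariant choice of paths that is closed under composition, so the resulting category does not come from a PROP.

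The obstruction is the second homology group $K$ of the complex of orbits of tuples of names. Our main result (Theorem 7.4) is that **the functor from PROPs to nominal PROPs over $G$ is an equivalence if and only if $G$ is transitive, $G$ is generated for every $k$ by elements fixing at least $k$ names, and $K=0$.** When the criterion fails, we identify what replaces PROPs.

| Names | $K$ | Nominal PROPs are equivalent to |
|---|---|---|
| pure names, dense order, random graph | $0$ | PROPs |
| betweenness on $\mathbb Q$ | $0$ | PROPs with an involution fixing all arrows $m\to n$ with $m,n\le1$ |
| cyclic order | $\mathbb Z$ | PROPs with a twist |
| generic two-graph | $\mathbb Z/2$ | PROPs with a twist of order at most 2 |

We also examine the remaining assumptions. Theorem 5.5 classifies the mobile categories for every $G$, without α-equivalence. Proposition 4.5 shows that without mobility, reasoning in symmetric monoidal categories can be unsound. Theorem 7.10 treats categories whose objects are not sets of names.

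## 2. Related Work

**Named wires.** The constructions of Section 5 adapt the functors $\mathsf{ORD}$ and $\mathsf{NOM}$ of [2]. We use their bracket notation, part of which goes back to Blute et al. [3].

A closely related notion, with arbitrary objects, is Schwede's parsummable category [13]. Lenz [10] proved that parsummable categories and symmetric monoidal categories have equivalent homotopy theories with respect to equivalences of underlying categories. There too the names are pure and the renamings are given. Lenz remarks that equivariant functors preserve renamings automatically. Our question is when they exist.

**Data symmetries.** For nominal sets see Pitts [12]. Their extension to other groups of permutations of names is developed by Bojańczyk, Klin and Lasota [4].

**Groupoids and homology.** Section 6 uses the classical method of classifying groupoids and extensions by 2-cocycles. In model theory, Hrushovski [8] relates definable groupoids to covers, and Goodrick, Kim and Kolesnikov [7] relate them to a second homology group of types. Lemma 6.1 is an algebraic form of Armstrong's description of the fundamental group of an orbit space [1]. Proposition 7.5 is the usual cone argument, and similar generic types are used to split finite covers, see Evans [6].

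The cocycles in our examples are also known. Mnëv [11] shows that circular permutations form a $K(\mathbb Z,2)$, and two-graphs are treated cohomologically by Cameron [5]. The contribution here is the classification of monoidal categories with named wires, and the resulting criterion.

## 3. Preliminaries

### 3.1 PROPs and twists

A *PROP* is a symmetric strict monoidal category whose objects are the natural numbers, with tensor $\oplus$ given by addition. Morphisms of PROPs are strict symmetric monoidal functors that are the identity on objects. Composition is written ";", in diagrammatic order.

For a PROP $P$, let $U=U(P)$ be the group of invertible arrows $1\to1$, with product ";". It acts on $P$ by automorphisms:
$$u\star f=u^{\oplus m}\,;f\,;(u^{-1})^{\oplus n}\qquad(f:m\to n).$$
A *twist* is an element of $U$ that acts trivially, that is, a monoidal natural automorphism of the identity functor. For an abelian group $K$, a *$K$-balanced PROP* is a PROP with a homomorphism $\theta$ from $K$ to its group of twists. Morphisms must commute with $\theta$.

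For a group $L$, the PROP $\mathsf{Perm}(L)$ has as arrows the permutations with a label from $L$ on each strand. The PROP $\mathsf{Perm}(1)$ is initial.

### 3.2 Data symmetries

A *data symmetry* is a group $G$ acting on an infinite set $\mathcal N$ of names. We fix a name $o$. We write $G_A$ for the pointwise stabiliser of a set or tuple $A$ of names, and say that $A$ *supports* whatever $G_A$ fixes. By *pure names* we mean a countably infinite set with its finite permutations.

For $k\ge1$, let $G^{(k)}$ be the subgroup generated by the elements that fix at least $k$ names. It is normal, and $G^{(k+1)}\subseteq G^{(k)}$.

If $G$ is 2-transitive, then $G^{(1)}=G$. Indeed, given $g$, choose $c\notin\{o,go\}$ and $h\in G_c$ with $ho=go$. Then $g=h\,(h^{-1}g)$, and both factors fix a name.

## 4. Nominal PROPs without Renamings

We first define the general structure and then the two properties of interest. Examples show what is lost when either property is dropped.

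### 4.1 Named PROPs

**Definition 4.1.** A *named PROP* over $G$ is a small category $\mathcal T$ whose objects are the finite subsets of $\mathcal N$, with the following structure.

- For $f:A\to B$ and $f':A'\to B'$ with $A\cap A'=\emptyset=B\cap B'$, there is an arrow $f\uplus f':A\cup A'\to B\cup B'$. This partial operation is associative and commutative, with unit $\mathrm{id}_\emptyset$.
- We have $\mathrm{id}_A\uplus\mathrm{id}_{A'}=\mathrm{id}_{A\cup A'}$. We also have $(f\uplus f');(h\uplus h')=(f;h)\uplus(f';h')$ whenever $f;h$, $f';h'$ and the left-hand side are defined.
- $G$ acts on $\mathcal T$ by functors that preserve $\uplus$ and act pointwise on objects.

Morphisms are equivariant functors that preserve $\uplus$ and are the identity on objects.

Over pure names, a named PROP with finitely supported arrows is exactly a commutative internal monoidal category in the sense of [2] whose objects are the finite sets of names under disjoint union.

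Every PROP $P$ gives a named PROP $\mathsf{NOM}(P)$. Its arrows $A\to B$ are triples $[\mathbf a\rangle f\langle\mathbf b]$, where $\mathbf a,\mathbf b$ enumerate $A,B$ and $f\in P(|A|,|B|)$. Reordering a list is identified with composing $f$ with the corresponding permutation. The group acts only on the lists.

### 4.2 Mobility and α-equivalence

**Definition 4.2.** A named PROP is *mobile* if any two singletons are isomorphic. It has *α-equivalence* if every arrow $A\to B$ is supported by $A\cup B$. A *nominal PROP over $G$* is a named PROP with both properties. These form a category $\mathsf{nPROP}(G)$.

Each $\mathsf{NOM}(P)$ has both properties, so we have a functor $\mathsf{NOM}:\mathsf{PROP}\to\mathsf{nPROP}(G)$.

**Remark 4.3.** *Renamings* are equivariant families $\delta_{ab}:\{a\}\to\{b\}$ with $\delta_{aa}=\mathrm{id}$ and $\delta_{ab};\delta_{bc}=\delta_{ac}$. A nominal PROP in the sense of [2] is a named PROP over pure names, equipped with renamings, such that
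$$g\cdot f=g_A^{-1};f;g_B,\qquad\text{where } g_A=\biguplus_{a\in A}\delta_{a,ga}.$$
It satisfies Definition 4.2. The converse is Corollary 7.6.

### 4.3 Examples

**Example 4.4.** Over pure names, take the free groupoid on edges $d_{ab}:a\to b$ for $a\ne b$. Bijections whose strands are labelled by arrows of this groupoid form a mobile named PROP with finitely supported arrows. It has no renamings. An equivariant $\delta_{ab}$ is supported by $\{a,b\}$, so it is a word in $d_{ab}$, $d_{ba}$ and their inverses. Such words cannot satisfy $\delta_{ab};\delta_{bc}=\delta_{ac}$ for distinct $a,b,c$.

Dropping mobility is more serious. An *interpretation* of $\mathcal T$ in a symmetric monoidal category assigns an object $X_a$ to each name and a morphism $\bigotimes_{a\in A}X_a\to\bigotimes_{b\in B}X_b$ to each arrow $A\to B$, preserving identities, ";" and $\uplus$. By coherence, the order of the factors is immaterial.

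**Proposition 4.5.** *Over every data symmetry there is a named PROP with α-equivalence that has no faithful interpretation in any symmetric monoidal category.*

*Proof.* Let $P$ be the free PROP on
$$p,p':0\to1,\quad q,q':1\to0,\quad \Lambda:0\to2,\quad V:2\to0,\quad r:1\to1.$$
Its arrows are acyclic string diagrams up to isomorphism [9]. Call an arrow $A\to B$ of $\mathsf{NOM}(P)$ *admissible* if:

1. every wire running directly from an input to an output has the same name at both ends;
2. for $x\in A\cap B$, there is no directed path, even of length zero, from a box where output $x$ starts to a box where input $x$ ends.

Admissible arrows include the identities and are closed under $\uplus$ and the action. Condition 1 is clearly preserved by composition. Suppose a composite of admissible arrows contains a path forbidden by condition 2.

- If both ends of the path lie in one factor, then by condition 1 the wire $x$ crosses the other factor unchanged. So the path is already forbidden in the factor that contains it.
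- If the path leads from the first factor to the second, then condition 1 makes $x$ a direct wire of both factors. So input $x$ ends at no box.
- No path leads from the second factor to the first.

Thus the admissible arrows form a named PROP with α-equivalence. Let $\mathcal T$ be its quotient by the congruence generated by the following equations, for distinct $x,y,z$, where subscripts name the ports:
$$\Lambda_{xy};(\mathrm{id}_x\uplus r_{yz})=p_x\uplus p'_z,\qquad(\mathrm{id}_x\uplus r_{yz});V_{xz}=q_x\uplus q'_y .$$
The congruence is invariant, so $\mathcal T$ has α-equivalence. Consider the arrows $\{x\}\to\{x\}$ given by
$$f=(\mathrm{id}_x\uplus p'_z);V_{xz};p_x,\qquad f'=q_x;\Lambda_{xy};(\mathrm{id}_x\uplus q'_y).$$

In any interpretation, form the morphism $X_x\to X_x$ that applies $\Lambda_{xy}$, then $r_{yz}$, and then $V_{xz}$ to the *original* copy of $X_x$ and to $X_z$. By the first equation this is the image of $f$. By the second it is the image of $f'$.

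In $\mathcal T$, equal diagrams are connected by single applications of the equations, passing through admissible diagrams. The only side of an equation occurring in $f$ is $p\uplus p'$. Replacing it gives a path $\Lambda\to r\to V$, where output $x$ starts at $\Lambda$ and input $x$ ends at $V$. This is not admissible. So $f$ is alone in its congruence class, and $f\neq f'$. ∎

## 5. Equivalence of Named and Framed PROPs

This section classifies mobile named PROPs, with no assumption on $G$ or on supports. The idea is to replace a name $a$ by a choice of isomorphism $\{o\}\to\{a\}$.

**Definition 5.1.** A *framed PROP* consists of a PROP $P$, with $U=U(P)$, and:

- a group extension $1\to U\to\Gamma\to G\to1$, the projection being written $\gamma\mapsto\bar\gamma$;
- an action of $\Gamma$ on $P$ by automorphisms, with $u\cdot f=u\star f$ and $\gamma\cdot u=\gamma u\gamma^{-1}$ for $u\in U$;
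- a $\Gamma$-set $E$ of *frames*, with an equivariant map $E\to\mathcal N$ such that $U$ acts simply transitively on each fibre $E_a$;
- a base frame $\varepsilon\in E_o$.

A morphism consists of a morphism of PROPs, a homomorphism over $G$ that agrees with it on $U$, and a map of frames over $\mathcal N$. It must preserve $\varepsilon$ and both actions.

A *frame list* $\mathbf e$ is a list of frames over pairwise distinct names. We write $|\mathbf e|$ for the set of these names, and $\mathbf{ed}$ for concatenation.

### 5.1 From named PROPs to framed PROPs

**Notation 5.2.** Let $W$ be a connected groupoid with object set $\mathcal N$, with a $G$-action extending the action on names. Its frames over $a$ are the arrows $o\to a$, and $\varepsilon=\mathrm{id}_o$. The group $\Gamma(W)$ consists of the pairs $(g,e)$ with $e:o\to go$. Its product and its action on frames are
$$(g,e)(h,e')=(gh,\ e;g\cdot e'),\qquad (g,e)\,d=e;g\cdot d .$$
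It is an extension of $G$ by $W(o,o)$, which acts simply transitively on the frames over each name. For frames $d,d'$ we have
$$(\gamma d)^{-1};\gamma d'=\bar\gamma\cdot(d^{-1};d').\tag{1}$$
For a mobile $\mathcal T$, we apply this to the groupoid $W(\mathcal T)$ of isomorphisms between singletons.

**Proposition 5.3.** *Every mobile named PROP $\mathcal T$ determines, functorially, a framed PROP with group $\Gamma(W(\mathcal T))$.*

*Proof.* For frame lists of equal length, put
$$[\mathbf d|\mathbf e]=\biguplus_i(d_i^{-1};e_i):|\mathbf d|\to|\mathbf e|.$$
Then $[\mathbf e|\mathbf e]=\mathrm{id}$ and $[\mathbf c|\mathbf d];[\mathbf d|\mathbf e]=[\mathbf c|\mathbf e]$.

Let $P(m,n)$ consist of the triples $\langle\mathbf e]f[\mathbf e'\rangle$, with lists of lengths $m,n$ and $f:|\mathbf e|\to|\mathbf e'|$, subject to
$$\langle\mathbf e]f[\mathbf e'\rangle=\langle\mathbf d]\ [\mathbf d|\mathbf e];f;[\mathbf e'|\mathbf d']\ [\mathbf d'\rangle .$$
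For fixed $\mathbf e,\mathbf e'$, this gives a bijection $\mathcal T(|\mathbf e|,|\mathbf e'|)\cong P(m,n)$.

Composition in $P$ is computed on representatives with matching middle lists. Tensor and symmetries are defined on representatives with disjoint names, which exist because $\mathcal N$ is infinite:
$$\langle\mathbf e]f[\mathbf e'\rangle\oplus\langle\mathbf d]h[\mathbf d'\rangle=\langle\mathbf{ed}]f\uplus h[\mathbf e'\mathbf d'\rangle,\qquad\sigma_{m,n}=\langle\mathbf{ed}]\mathrm{id}[\mathbf{de}\rangle .$$
These are well defined by interchange and commutativity. On such representatives, the laws of a strict monoidal category are those of Definition 4.1. Naturality of $\sigma$ is commutativity of $\uplus$, and the remaining laws for $\sigma$ only reorder lists.

Identify $W(\mathcal T)(o,o)$ with $U(P)$ by $u\mapsto\langle\varepsilon]u[\varepsilon\rangle$. Then $\langle ue]\mathrm{id}[e\rangle=u$ for every frame $e$. Put
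$$\gamma\cdot\langle\mathbf e]f[\mathbf e'\rangle=\langle\gamma\mathbf e]\,\bar\gamma\cdot f\,[\gamma\mathbf e'\rangle .$$
This is well defined by (1), and it preserves the PROP structure. The identity $\langle ue]\mathrm{id}[e\rangle=u$ gives $u\cdot f=u\star f$. Finally, for $\gamma=(g,e)$, both $\gamma\cdot u$ and $\gamma u\gamma^{-1}$ equal $e;g\cdot u;e^{-1}$. ∎

### 5.2 From framed PROPs to named PROPs

**Proposition 5.4.** *Every framed PROP determines, functorially, a mobile named PROP.*

*Proof.* If $|\mathbf d|=|\mathbf e|$, there are a unique permutation $\sigma$ and unique $u_i\in U$ with $d_i=u_ie_{\sigma(i)}$. Put
$$\langle\mathbf d|\mathbf e\rangle=(u_1\oplus\dots\oplus u_m);\sigma,$$
where $\sigma$ connects input $i$ to output $\sigma(i)$. Naturality of symmetries gives $\langle\mathbf c|\mathbf d\rangle;\langle\mathbf d|\mathbf e\rangle=\langle\mathbf c|\mathbf e\rangle$. The law $\gamma\cdot u=\gamma u\gamma^{-1}$ gives $\langle\gamma\mathbf d|\gamma\mathbf e\rangle=\gamma\cdot\langle\mathbf d|\mathbf e\rangle$.

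The arrows $A\to B$ are triples $[\mathbf e\rangle f\langle\mathbf e']$ with $|\mathbf e|=A$, $|\mathbf e'|=B$ and $f\in P(|A|,|B|)$, subject to
$$[\mathbf e\rangle f\langle\mathbf e']=[\mathbf d\rangle\ \langle\mathbf d|\mathbf e\rangle;f;\langle\mathbf e'|\mathbf d'\rangle\ \langle\mathbf d'].$$
Compose along matching lists, and define $\uplus$ by concatenation and $\oplus$. Commutativity of $\uplus$ is naturality of symmetries, and the other laws are inherited from $P$.

For $g\in G$, choose $\gamma$ over $g$ and put
$$g\cdot[\mathbf e\rangle f\langle\mathbf e']=[\gamma\mathbf e\rangle\,\gamma\cdot f\,\langle\gamma\mathbf e'].$$
This respects the identifications. It does not depend on $\gamma$, because $[u\mathbf e\rangle\,u\star f\,\langle u\mathbf e']=[\mathbf e\rangle f\langle\mathbf e']$. The arrows $[e\rangle\mathrm{id}\langle e']$ show mobility. ∎

For example, a PROP with a $G$-action gives a framed PROP with $\Gamma=U\rtimes G$ and $E=U\times\mathcal N$. If the action is trivial, the associated named PROP is $\mathsf{NOM}(P)$.

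### 5.3 The equivalence

**Theorem 5.5.** *For every data symmetry, the categories of mobile named PROPs and of framed PROPs are equivalent.*

*Proof.* Start with $\mathcal T$. In its framed PROP we have $\langle\mathbf d|\mathbf e\rangle=\langle\mathbf d]\mathrm{id}[\mathbf e\rangle$. Hence
$$[\mathbf e\rangle\,\langle\mathbf e]f[\mathbf e'\rangle\,\langle\mathbf e']\ \longmapsto\ f$$
is well defined and bijective on hom-sets. By the defining formulas it preserves composition, tensor and the action.

Conversely, start with a framed PROP. Every isomorphism $\{o\}\to\{a\}$ of its named PROP is $[\varepsilon\rangle\mathrm{id}\langle e]$ for a unique $e\in E_a$. This identifies the two sets of frames, and then $[\mathbf d|\mathbf e]=[\mathbf d\rangle\mathrm{id}\langle\mathbf e]$. So
$$f\ \longmapsto\ \langle\mathbf e]\,[\mathbf e\rangle f\langle\mathbf e']\,[\mathbf e'\rangle$$
is independent of the lists and is an isomorphism of PROPs.

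The map $\gamma\mapsto(\bar\gamma,\gamma\varepsilon)$ is a homomorphism that induces the identity on $U$ and on $G$, so it is an isomorphism. The defining formulas show that it respects both actions. All these maps are natural. ∎

To classify nominal PROPs, it remains to express α-equivalence. Let $\Gamma_k$ be the subgroup generated by the elements that fix some frame list of length $k$. Thus $\Gamma_0=\Gamma$.

**Lemma 5.6.** *A mobile named PROP has α-equivalence if and only if:*

- **(A1)** *if $\gamma$ fixes one frame, then it fixes all frames over all names fixed by $\bar\gamma$;*
- **(A2)** *$\Gamma_{\max(m,n)}$ acts trivially on $P(m,n)$.*

*Proof.* Assume α-equivalence. Suppose $\gamma$ fixes $e\in E_a$ and $\bar\gamma$ fixes $b$. For $e'\in E_b$, the arrow $e^{-1};e'$ is fixed by $\bar\gamma$. So (1) gives $\gamma e'=e'$, which proves (A1).

Suppose $\gamma$ fixes a list of length $\max(m,n)$. Represent an arrow of $P(m,n)$ as $\langle\mathbf e]f[\mathbf e'\rangle$, using initial segments of that list. Then $\bar\gamma$ fixes $f$, so $\gamma$ fixes the arrow. This proves (A2).

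Conversely, let $f:A\to B$ and $g\in G_{A\cup B}$. By (A1), $g$ has a lift $\gamma$ fixing all frames over $A\cup B$. Then $\gamma$ fixes $\langle\mathbf e]f[\mathbf e'\rangle$ by (A2), and hence $g\cdot f=f$. ∎

Under (A1), an element $g$ that fixes a name has a unique lift that fixes a frame. We call it the *canonical lift* of $g$. For $k\geq1$, the group $\Gamma_k$ is generated by the canonical lifts of the elements fixing at least $k$ names.

## 6. Canonical Renamings

We now show that α-equivalence determines the isomorphisms between wires up to one homology group. In this section $G$ is transitive. The arguments do not require $\mathcal N$ to be infinite.

### 6.1 The homology of names

Let $C_n$ be the free abelian group on the orbits of $\mathcal N^{n+1}$, modulo the orbits of tuples with two adjacent equal entries. Let $\partial$ be the alternating sum of deletions, and define
$$K=H_2(C_\bullet).$$
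An *$n$-cochain* is an invariant function from $\mathcal N^{n+1}$ to an abelian group that vanishes when two adjacent entries agree. The coboundary is written $\partial^*$. For instance, $\partial^*\eta(a,b,c)=\eta(b,c)-\eta(a,c)+\eta(a,b)$.

**Lemma 6.1.** *We have $G^{(1)}=G$ if and only if every invariant map $\chi$ from $\mathcal N^2$ to a group, satisfying $\chi(a,b)\chi(b,c)=\chi(a,c)$, is trivial.*

*Proof.* Given $\chi$, the map $g\mapsto\chi(o,go)$ is a homomorphism. It kills $G_o$, and hence its normal closure $G^{(1)}$. Conversely, $\chi(go,ho)=g^{-1}h\,G^{(1)}$ is such a map onto $G/G^{(1)}$. ∎

For the rest of this section, assume $G^{(1)}=G$.

**Lemma 6.2.** *There is a 2-cocycle $\omega$ with values in $K$ such that every 2-cocycle with values in an abelian group $M$ equals $\theta\omega+\partial^*\eta$ for a unique homomorphism $\theta:K\to M$ and a unique 1-cochain $\eta$.*

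*Proof.* The map $C_1\to C_1/\partial C_2$ is trivial by Lemma 6.1. Hence
$$0\to K\to C_2/\partial C_3\xrightarrow{\ \partial\ }C_1\to0$$
is exact. It splits because $C_1$ is free. Let $\omega$ be a retraction onto $K$. Then $(\omega,\partial):C_2/\partial C_3\to K\oplus C_1$ is an isomorphism, and 2-cocycles are the homomorphisms out of $C_2/\partial C_3$. ∎

In particular, $K=0$ if and only if $\omega$ is a coboundary.

### 6.2 The initial groupoid of wires

**Definition 6.3.** A *wire groupoid* is a groupoid $W$ as in Notation 5.2 in which $\{a,b\}$ supports every arrow $a\to b$. Morphisms are equivariant functors that are the identity on objects.

The proof of (A1) applies to any wire groupoid, so $\Gamma(W)$ has canonical lifts.

Let $R$ be the wire groupoid with arrows $(a,z,b):a\to b$ for $z\in K$, with the action on names only, and with
$$(a,z,b);(b,z',c)=(a,\ z+z'+\omega(a,b,c),\ c).$$
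Associativity is the cocycle identity. Put $\tilde G=\Gamma(R)$. It is a central extension of $G$ by $K$, and it has subgroups $\tilde G_k$ as in Section 5.3.

**Proposition 6.4.** *The wire groupoid $R$ is initial, and $\tilde G_1=\tilde G$.*

*Proof.* **Existence of a morphism $R\to W$.** Let $U=W(o,o)$. For $u\in U$, put $u_a=g\cdot u$, where $go=a$. This does not depend on $g$, since $G_o$ fixes $u$.

Choose arrows $d_{ab}:a\to b$ equivariantly, with $d_{aa}=\mathrm{id}$. This is possible because the stabiliser of $(a,b)$ fixes every such arrow. Define invariant families $\varphi_{ab}\in\mathrm{Aut}(U)$ and $\kappa(a,b,c)\in U$ by
$$d_{ab};u_b=\varphi_{ab}(u)_a;d_{ab},\qquad d_{ab};d_{bc}=\kappa(a,b,c)_a;d_{ac}.$$
Then $\varphi_{ab}\circ\varphi_{bc}$ is $\varphi_{ac}$ followed by conjugation by $\kappa(a,b,c)$. Lemma 6.1, applied to the outer automorphism group, shows that each $\varphi_{ab}$ is inner.

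Multiplying $d_{ab}$ by an element of $U$ that depends only on the orbit of $(a,b)$, we arrange $\varphi_{ab}=\mathrm{id}$. Now $\kappa$ takes values in the centre of $U$, and associativity makes it a 2-cocycle. Write $\kappa=\theta\omega+\partial^*\eta$, and replace $d_{ab}$ by $\eta(a,b)_a^{-1};d_{ab}$. After this change $\kappa=\theta\omega$. So $(a,z,b)\mapsto\theta(z)_a;d_{ab}$ is a morphism.

**Endomorphisms of $R$.** An endomorphism has the form $(a,z,b)\mapsto(a,\theta(z)+\eta(a,b),b)$. Functoriality says $\theta\omega=\omega+\partial^*\eta$. By Lemma 6.2, $\theta=\mathrm{id}$ and $\eta=0$. Together with existence, this shows that $R$ has no proper wire subgroupoid.

**Generation.** Let $E'=\tilde G_1\varepsilon$ and $R'=\{e^{-1};e'\mid e,e'\in E'\}$. Since $\tilde G_1$ maps onto $G$, the set $E'$ contains a frame over every name, and $R'$ is $G$-stable by (1).

If $z\in K$ carries $x\varepsilon$ to $x'\varepsilon$ with $x,x'\in\tilde G_1$, then $x'^{-1}zx$ fixes $\varepsilon$, so $z\in\tilde G_1$. Thus two frames of $E'$ over the same name differ by an element of $K\cap\tilde G_1$. It follows that $R'$ is closed under composition and that $R'(o,o)=K\cap\tilde G_1$. So $R'$ is a wire subgroupoid, and $R'=R$. Therefore $K\subseteq\tilde G_1$ and $\tilde G_1=\tilde G$.

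**Uniqueness.** A morphism $J:R\to W$ induces a homomorphism $\Phi:\tilde G\to\Gamma(W)$, given by $(g,e)\mapsto(g,Je)$. It satisfies $J(xe)=\Phi(x)J(e)$, so it preserves canonical lifts. These generate $\tilde G$, so $\Phi$ does not depend on $J$. The formula $J(x\varepsilon)=\Phi(x)\varepsilon$ then determines $J$ on all frames, and every arrow has the form $e^{-1};e'$. ∎

## 7. Equivalence of Nominal and Ordinary PROPs

Section 7.1 combines the two preceding sections into an explicit classification. Section 7.2 deduces the criterion, Section 7.3 applies it, and Section 7.4 treats arbitrary objects.

### 7.1 Classification of nominal PROPs

Assume in this subsection that $G$ is transitive and $G^{(1)}=G$.

**Definition 7.1.** A *$\tilde G$-PROP* is a PROP $P$ with an action of $\tilde G$ by automorphisms and a homomorphism $\theta:K\to U(P)$, such that

- each $z\in K$ acts as $\theta(z)\star-$;
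- $\tilde G_{\max(m,n)}$ acts trivially on $P(m,n)$.

Morphisms commute with the action and with $\theta$.

**Theorem 7.2.** *The category $\mathsf{nPROP}(G)$ is equivalent to the category of $\tilde G$-PROPs. Under this equivalence, $\mathsf{NOM}(P)$ corresponds to $P$ with trivial action and trivial $\theta$.*

*Proof.* Let $\mathcal T$ be a nominal PROP, with framed PROP $(P,\Gamma,E)$. The unique morphism $J:R\to W(\mathcal T)$ induces $\Phi:\tilde G\to\Gamma$. Let $\tilde G$ act through $\Phi$, and let $\theta=\Phi|_K$. Since $\Phi$ preserves canonical lifts, (A2) shows that this is a $\tilde G$-PROP. The construction is functorial because $R$ is initial.

Conversely, take a $\tilde G$-PROP. The group $\tilde G=\tilde G_1$ acts trivially on $U$. So $\theta(K)$ is central in $U$, and the actions of $U$ and $\tilde G$ on $P$ commute. Let $\tilde E$ be the set of frames of $R$, and put
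$$D=\{(\theta(z)^{-1},z)\mid z\in K\},\qquad\Gamma=(U\times\tilde G)/D,\qquad E=(U\times\tilde E)/D .$$
Let $\Gamma$ act on $E$ componentwise, and on $P$ by $[u,x]\cdot f=u\star(x\cdot f)$. With base frame $[1,\varepsilon]$, this is a framed PROP.

The stabiliser of $[v,e]$ is $\{[1,x]\mid xe=e\}$. Hence (A1) holds, and $\Gamma_k$ is the image of $\tilde G_k$ for $k\geq1$. This gives (A2), the case $m=n=0$ following because $U$ and $\tilde G$ act trivially on $P(0,0)$. By Theorem 5.5 and Lemma 5.6, we obtain a nominal PROP.

The homomorphism $x\mapsto[1,x]$ preserves canonical lifts, so it is the $\Phi$ of this nominal PROP. We therefore recover the $\tilde G$-PROP we started with.

In the other order, start with $\mathcal T$. The group $\Phi(\tilde G)=\Gamma_1$ acts trivially on $U$, and so commutes with $U$. The maps $[u,x]\mapsto u\Phi(x)$ and $[u,e]\mapsto uJ(e)$ then give a natural isomorphism of framed PROPs.

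For $\mathsf{NOM}(P)$ we have $\Gamma=U\times G$ and $\Phi(x)=(1,\bar x)$, which proves the last claim. ∎

**Corollary 7.3.** *If $\tilde G_k=\tilde G$ for all $k$, then $\mathsf{nPROP}(G)$ is equivalent to the category of $K$-balanced PROPs.*

*Proof.* The action is trivial, so each $\theta(z)$ is a twist. ∎

### 7.2 The criterion

**Theorem 7.4.** *For any data symmetry, $\mathsf{NOM}:\mathsf{PROP}\to\mathsf{nPROP}(G)$ is an equivalence if and only if*

1. *$G$ is transitive;*
2. *$G^{(k)}=G$ for every $k\ge1$;*
3. *$K=0$.*

*Proof.* If the conditions hold, then $\tilde G=G$ and $\tilde G_k=G$ for all $k$. Theorem 7.2 gives the result. For the converse we treat three cases.

Suppose $G$ is intransitive or $G^{(1)}\ne G$. Then there is a nontrivial invariant map $\chi:\mathcal N^2\to L$ with $\chi(a,b)\chi(b,c)=\chi(a,c)$. In the intransitive case, take $L=\mathbb Z$ and $\chi(a,b)=1_O(b)-1_O(a)$ for an orbit $O$. Otherwise use Lemma 6.1. Labelling each strand $a\mapsto b$ by $\chi(a,b)$ defines a morphism
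$$\mathsf{NOM}(\mathsf{Perm}(1))\to\mathsf{NOM}(\mathsf{Perm}(L)).$$
The only morphism $\mathsf{Perm}(1)\to\mathsf{Perm}(L)$ gives trivial labels. So $\mathsf{NOM}$ is not full.

In the remaining cases Theorem 7.2 applies. If $K\ne0$, then $\mathsf{Perm}(K)$ with trivial action and $\theta=\mathrm{id}$ is a $\tilde G$-PROP outside the essential image of $\mathsf{NOM}$.

Finally, suppose $K=0$ and $G^{(k)}\ne G$ for some $k\geq 2$. Let $M$ be the free abelian group on $G/G^{(k)}$. Define
$$P(n,n)=0\ \ (n<k),\qquad P(n,n)=M\ \ (n\ge k),\qquad P(m,n)=\emptyset\ \ (m\neq n).$$
Composition and tensor are both addition, and the symmetries are zero. Translation by $G$ makes $P$ a $\tilde G$-PROP with nontrivial action. It too lies outside the essential image. ∎

The conditions can be checked by a uniform argument. Say that $G$ has a *generic name* if to each finite $A\subseteq\mathcal N$ one can assign a $G_A$-orbit $p(A)\subseteq\mathcal N\setminus A$ such that $p(gA)=g\,p(A)$, and $p(B)\subseteq p(A)$ whenever $A\subseteq B$.

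**Proposition 7.5.**

(a) *If $G$ has a generic name, then $G^{(k)}=G$ for all $k$. If $G$ is also transitive, then $K=0$.*

(b) *Suppose $G$ is transitive, $G^{(1)}=G$, and $G_o$ has a generic name on $\mathcal N\setminus\{o\}$. Then $\tilde G_k=\tilde G$ for all $k$.*

*Proof.* (a) Let $g\in G$ and $|A|=k$. Choose $b_1,\dots,b_k$ successively, with
$$b_{j+1}\in p(A\cup gA\cup\{b_1,\dots,b_j\}).$$
We construct $h_j\in G$ that agrees with $g$ on $A$ and fixes $b_1,\dots,b_j$, starting with $h_0=g$.

Put $B=gA\cup\{b_1,\dots,b_j\}$. Both $h_jb_{j+1}$ and $b_{j+1}$ lie in $p(B)$. So composing $h_j$ with a suitable element of $G_B$ gives $h_{j+1}$. Now $g=h_k\,(h_k^{-1}g)$, and both factors fix at least $k$ names.

If $G$ is transitive, put $\eta(a,b)=\omega(a,b,x)$ for $x\in p(\{a,b\})$. This is a well-defined 1-cochain. For $x\in p(\{a,b,c\})$, the cocycle identity at $(a,b,c,x)$ reads $\omega(a,b,c)=\partial^*\eta(a,b,c)$. Hence $K=0$.

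(b) By (a), $G_o$ is generated by elements fixing $o$ and at least $k$ other names. Canonical lifting is a homomorphism on $G_o$. So the normal subgroup $\tilde G_k$ contains the lift of $G_o$, and hence contains $\tilde G_1=\tilde G$. ∎

### 7.3 Examples

Pure names have a generic name, with $p(A)=\mathcal N\setminus A$. So does $(\mathbb Q,<)$, using the names above all of $A$. So does the random graph, using the vertices outside $A$ with no neighbour in $A$. In all three cases, nominal PROPs are equivalent to PROPs. The first case strengthens the theorem of [2].

**Corollary 7.6.** *Over pure names, every mobile named PROP with α-equivalence has unique renamings. Permutations act by conjugation with them, and all morphisms preserve them. Thus $\mathsf{nPROP}(G)$ is isomorphic to the category of nominal PROPs of [2].*

*Proof.* Since $K=0$, renamings are the same as morphisms $R\to W(\mathcal T)$. Proposition 6.4 gives existence, uniqueness and preservation. The action is by conjugation in $\mathsf{NOM}(P)$, and hence in every nominal PROP by Theorem 7.4. ∎

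In particular, the completeness results of [2] hold unchanged for Definition 4.2.

**Example 7.7 (Betweenness).** Let $G$ consist of the order-preserving and order-reversing bijections of $\mathbb Q$, and let $G^+$ be the order-preserving subgroup. The action is 2-transitive, so $G^{(1)}=G$. An order-reversing map has at most one fixed point, so $G^{(k)}=G^+$ for $k\ge2$.

By Proposition 7.5 and Lemma 6.2 for $G^+$, we have $\omega=\partial^*\eta$ for a unique $G^+$-invariant $\eta$. Every $G$-translate of $\eta$ is another solution. So $\eta$ is $G$-invariant, and $K=0$.

By Theorem 7.2, nominal PROPs are equivalent to PROPs with an automorphism of order at most 2 that is the identity on $P(m,n)$ for $m,n\le1$.

**Example 7.8 (Cyclic order).** Let $G$ be the automorphism group of the cyclic order on $\mathbb Q/\mathbb Z$. It is 2-transitive, so $C_1\cong\mathbb Z$. The stabiliser $G_o$ is the automorphism group of a dense linear order, so Proposition 7.5(b) applies.

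The group $C_2$ is generated by the orbit $t$ of $(a,b,a)$ and the orbits $x_+,x_-$ of positively and negatively oriented triples. The boundary of $(a,b,a,c)$ gives $t=x_++x_-$ modulo $\partial C_3$. Both $x_+$ and $x_-$ have the generator of $C_1$ as boundary. So $K$ is generated by $x_--x_+$.

Write $\{y\}$ for the representative of $y$ in $[0,1)$. The winding number
$$w(a,b,c)=\{b-a\}+\{c-b\}-\{c-a\}$$
is an invariant integer cocycle, with $w(x_+)=0$ and $w(x_-)=1$. Hence $K\cong\mathbb Z$.

By Corollary 7.3, nominal PROPs over the cyclic order are equivalent to PROPs with a twist. Taking $\omega=w$, the groupoid $R$ is the groupoid of paths from the introduction, and the twist is one turn around the circle.

**Proposition 7.9.** *For every countable abelian group $M$, there is a countable homogeneous structure whose nominal PROPs are equivalent to $M$-balanced PROPs.*

*Proof.* Consider finite sets with an $M$-valued function $\kappa$ on triples that satisfies the cocycle identity, is antisymmetric, and vanishes on triples with a repeated entry. For any point $a_0$, such a $\kappa$ is the coboundary of the antisymmetric function $\kappa(a_0,-,-)$.

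These structures amalgamate. Write both cocycles as coboundaries, using a common base point if they overlap. Extend the resulting function by zero on the new pairs, and take its coboundary. Let $\mathcal N$ be the Fraïssé limit and $G$ its automorphism group.

The action is 2-transitive. The stabiliser $G_o$ has a generic name: take the names $x\notin A\cup\{o\}$ with $\kappa(o,a,x)=0$ for all $a\in A$. By Proposition 7.5(b) and Corollary 7.3, it remains to show $K\cong M$.

Let $[m]$ be the orbit of triples of distinct names with $\kappa=m$. The boundary of $(a,b,a,c)$ expresses the orbit of $(a,b,a)$ as $[m]+[-m]$. So the $[m]$ generate $C_2/\partial C_3$.

There are four distinct names whose faces have values $m$, $m+m'$, $m'$ and $0$. Their boundary shows that $j(m)=[m]-[0]$ is additive. Every $[m]$ has the generator of $C_1\cong\mathbb Z$ as boundary, so $K=j(M)$. Finally, $\kappa(j(m))=m$, so $j$ is injective. ∎

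For $M=\mathbb Z/2$, this structure is the generic two-graph.

### 7.4 Arbitrary objects

A *nominal category* over $G$ is a small category with a $G$-action by functors, such that:

- every object has a finite support;
- $x\cong gx$ for all objects $x$ and all $g\in G$;
- a set supporting $x$ and $y$ supports every arrow $x\to y$.

A *renaming structure* is a family of isomorphisms $\rho_{g,x}:x\to gx$, natural in $x$, with $\rho_{hg,x}=\rho_{g,x};\rho_{h,gx}$. We also require $\rho_{g,x}=\mathrm{id}$ whenever $g$ fixes a finite support of $x$ pointwise.

**Theorem 7.10.** *Every nominal category over $G$ has a renaming structure if and only if, for every finite tuple $s$ of names, the action of $G$ on the orbit $Gs$ satisfies $G^{(1)}=G$ and $K=0$. The structure is then unique. It is preserved by equivariant functors, and $\rho_{g,x\uplus y}=\rho_{g,x}\uplus\rho_{g,y}$ for any equivariant partial tensor that is functorial on a full subcategory of pairs.*

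*Proof.* Let $s$ support $x$. The isomorphisms $gx\to hx$, regarded as arrows $gs\to hs$, form a wire groupoid on $Gs$. Call renamings $d$ of this groupoid, in the sense of Remark 4.3, a *system for $(x,s)$*. Every renaming structure gives a system
$$d(gs,hs)=\rho_{g,x}^{-1};\rho_{h,x},$$
whose equivariance follows from naturality of $\rho$.

Assume the condition on orbits. By Proposition 6.4, each $(x,s)$ has exactly one system, so $\rho_{g,x}=d(s,gs)$ is the only candidate. It does not depend on $s$: systems for $s$ and $s'$ both induce systems for the concatenation $ss'$, and these agree. The composition and identity laws follow.

For naturality, let $s$ support both $x$ and $y$. The formula
$$f\mapsto\rho_{g,x};g\cdot f;\rho_{g,y}^{-1}$$
defines an action of $G$ on the arrows $x\to y$. Its kernel is normal and contains $G_s$, so it is all of $G$. Images and tensors of systems are systems, so uniqueness gives the preservation claims.

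Conversely, suppose the normal closure $N$ of some $G_s$ is proper. Take objects $x_t,y_t$ for $t\in Gs$, with exactly one arrow $x_t\to x_{t'}$ and exactly one arrow $y_t\to y_{t'}$. Let the arrows $x_t\to y_{t'}$ be the elements of $G/N$, unchanged by composition and permuted by translation. This is a nominal category. Naturality of a renaming structure would force translation to be trivial, so there is none.

If $N=G$, the groupoid $R$ of the orbit $Gs$ is a nominal category. A renaming structure gives a system $(t,\eta(t,t'),t')$ in $R$. Then $\omega=-\partial^*\eta$, so $K=0$. ∎

Pure names, the dense order and the random graph satisfy this condition. Apply Proposition 7.5(a) to each orbit of nonempty tuples, using the tuples that are respectively disjoint from, above, or disjoint from and non-adjacent to the given ones.

**Remark 7.11.** Over pure names, a renaming structure extends to injections $\mathcal N\to\mathcal N$, by replacing an injection with a finite permutation that agrees with it on the support. These are the data of a tame action in [13, Propositions 2.6 and 2.13]. Thus parsummable categories are precisely the commutative internal monoidal categories of [2] whose underlying category is nominal in the sense above. Lenz's comparison with symmetric monoidal categories [10] therefore applies without postulating renamings.

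## 8. Conclusion

For pure names, the renamings in the Balco–Kurz equivalence are consequences of α-equivalence and mobility. For other data symmetries they can be obstructed. Theorem 7.4 says exactly when the equivalence survives. Theorem 5.5 and Lemma 5.6 classify nominal PROPs in all cases, and Theorem 7.2 makes the answer explicit when $G$ is transitive and generated by its point stabilisers.

Three questions remain. First, we have not classified named PROPs that are not mobile. Proposition 4.5 shows that they cannot all be treated as parts of symmetric monoidal categories.

Second, if $G$ has several orbits and mobility is required only within each orbit, one expects coloured PROPs, with obstructions that may involve several colours at once.

Third, it would be useful to have a term calculus for cyclically ordered names. By Example 7.8, its renamings should carry winding numbers.
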